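# Two-sided and variational uncertainty relations for diffusion with non-linear friction and memory

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound from both sides the mean-squared displacement of a particle subject to monotone non-linear friction and to memory forces produced by baths at arbitrary temperatures. The bounds hold at all times, with or without an external force, and coincide when the friction is linear. For the diffusion coefficient we derive a variational Thermodynamic Uncertainty Relation (TUR). It is strictly tighter than the relation of Plati, Puglisi and Sarracino for every smooth non-linear friction law considered, and it is exact in the absence of memory. We also obtain bounds that contain only the model parameters, in which the maximal slope of the friction is replaced by a secant slope at a thermal velocity. They remain non-trivial for discontinuous dry friction, where the previous explicit bound is zero, and become exact for strong memory or a hot bath. Applications include the Coulomb and Prandtl-Tomlinson models and power-law memory, for which these forces change neither the exponent nor the amplitude of subdiffusion.

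## 1 Introduction

TURs limit the precision of a current in terms of the dissipation that sustains it [1,2]. They can be derived from the Cramér-Rao inequality [3], and have been extended to non-Markovian dynamics [4]. More recently they have been traced back to relations between fluctuations and response, either inequalities at finite frequency [5] or exact identities [6,7]. Variational formulae for correlation times are also available [8]. These results are very general, but they require a response function or the probability currents as an input. Neither is known for a particle with both non-linear friction and memory.

For this system, Plati, Puglisi and Sarracino extended their bound for linear models [9] to a lower bound on the mean-squared displacement (MSD) [10]. To our knowledge it remains the best explicit result. It involves the average slope of the friction force, which in the presence of memory is replaced by the maximal slope. The resulting estimate of the diffusion coefficient vanishes for true dry friction, and was found to be poor for a hot bath with weak memory.

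In this paper we bound the response itself, with three results:

- The effective friction at every frequency lies in an explicit disc. This gives lower and upper bounds on the MSD at all times, Eqs. (15)-(16).
- An entropy balance turns these into bounds that contain only the model parameters, Eqs. (22)-(23).
- A variational TUR, Eq. (28), contains the long-time bound of Ref. [10] as the case of a constant trial function, and strictly improves on it.

Section 2 contains the derivations and a comparison with earlier bounds. Section 3 applies them to specific friction laws and kernels. Section 4 summarises the results and their limits.

## 2 A response-based strategy for the derivation of TURs

The Cramér-Rao derivation shifts the variables by constants, at a cost that is quadratic in the slope of the friction. We work instead with the gradient of the backward equation, where the slope enters linearly in a positive quadratic form. The idea of differentiating this equation goes back to Bakry and Émery [11] and to Helffer and Sjöstrand [12].

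### 2.1 Model and local response

We consider the model of Ref. [10], for a position $\theta$ and a velocity $\omega=\dot\theta$:

$$
\dot\omega=-\frac{\omega}{\tau}-\int_{-\infty}^tK(t-t')\,\omega(t')\,dt'-f(\omega)+F_{\rm ext}+\eta(t),\qquad K(t)=\sum_{k=1}^na_ke^{-t/\tau_k}. \tag{1}
$$

Here $a_k>0$, and the Gaussian noise has covariance $(2q/\tau)\delta(t)+\sum_kq_ka_ke^{-|t|/\tau_k}$, with positive temperatures $q,q_k$. The friction $f$, which is $-\mathcal F$ in Ref. [10], is non-decreasing and not constant. Until Section 2.5 it is smooth, with bounded derivatives of every order $\ge1$.

The index $i$ runs from $0$ to $n$ and $k$ from $1$ to $n$. We set $\tau_0=\tau$, $q_0=q$, $\gamma_i=1/\tau_i$, $d_i=\gamma_iq_i$, $q_*=\max_iq_i$ and $\tau_*=\max_i\tau_i$. With $x_0=\omega$ and independent white noises $\xi_i$, the Markovian embedding is

$$
\dot x_i=A_i+\sqrt{2d_i}\,\xi_i,\qquad A_0=R-H(\omega),\qquad A_k=-\gamma_kx_k-\sqrt{a_k}\,\omega, \tag{2}
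$$

where $R=\sum_k\sqrt{a_k}\,x_k$ and $H=\gamma_0\omega+f-F_{\rm ext}$. We write $h=H'=\gamma_0+f'$. The static friction, the transformed kernel and the noise spectrum are

$$
\Gamma=\gamma_0+\sum_ka_k\tau_k,\qquad \hat K(s)=\sum_k\frac{a_k}{s+\gamma_k},\qquad N(\nu)=2d_0+\sum_k\frac{2a_kd_k}{\nu^2+\gamma_k^2}. \tag{3}
$$

Two solutions driven by the same noise satisfy

$$
\tfrac12\tfrac{d}{dt}|x-x'|^2\le-\sum_i\gamma_i(x_i-x_i')^2 . \tag{4}
$$

There is therefore a unique stationary density $P$, which is smooth and positive and has finite moments. Moreover, the derivatives of $x(t)$ with respect to $x(0)$ decay exponentially, uniformly in the noise. Brackets denote stationary averages, $V_i={\rm Var}\,x_i$, and

$$g=\langle f'\rangle .$$

The generator $L=\sum_i(A_i\partial_i+d_i\partial_i^2)$ obeys $\langle L\phi\rangle=0$. Applied to $|\phi|^2$, this gives

$$
{\rm Re}\,\langle\bar\phi\,(-L\phi)\rangle=\sum_id_i\langle|\partial_i\phi|^2\rangle . \tag{5}
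$$

We use one external result [13]. For a diffusion with constant non-degenerate noise and drift in $L^2(P)$, the Fisher informations $J_i=\langle(\partial_i\ln P)^2\rangle$ are finite and $\sum_id_iJ_i=\int A\cdot\nabla P\,dx$. Together with the moment bounds, this justifies the integrations by parts below.

For ${\rm Re}\,s\ge0$ define

$$
\psi(x)=\int_0^\infty e^{-st}\big[E_x\omega(t)-\langle\omega\rangle\big]dt,\qquad Y=\nabla\psi, \tag{6}
$$

where $E_x$ is the average for a trajectory started at $x$. The local response $Y$ is smooth and bounded, with bounded derivatives. Differentiating $(s-L)\psi=\omega-\langle\omega\rangle$ gives

$$
(s-L+h)Y_0+\sum_k\sqrt{a_k}\,Y_k=1,\qquad (s-L+\gamma_k)Y_k=\sqrt{a_k}\,Y_0 . \tag{7}
$$

The admittance $\chi(s)=\langle Y_0\rangle$ is the Laplace transform of the impulse response $r(t)=\langle\partial_0E_x\omega(t)\rangle$, and $\chi(0)$ is the differential mobility. Averaging Eq. (7),

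$$
\langle Y_k\rangle=\frac{\sqrt{a_k}\,\chi}{s+\gamma_k},\qquad (s+\hat K)\chi+\langle hY_0\rangle=1 . \tag{8}
$$

Now take $s=i\nu$, multiply the equation for $Y_i$ by $\bar Y_i$, sum and average. The couplings $\sqrt{a_k}$ drop out of the real part, and Eq. (5) gives

$$
{\rm Re}\,\chi=\langle h|Y_0|^2\rangle+\sum_k\gamma_k\langle|Y_k|^2\rangle+\mathcal D,\qquad \mathcal D=\sum_{i,j}d_i\langle|\partial_iY_j|^2\rangle . \tag{9}
$$

In particular $\chi\neq0$, since $Y=0$ does not solve Eq. (7).

Let $C(t)$ be the velocity covariance, $S(\nu)$ its Fourier transform, and $D=S(0)/2$ the diffusion coefficient. Since $S=2\,{\rm Re}\langle\bar\psi\,(i\nu-L)\psi\rangle$, Eqs. (5) and (8) give

$$
S(\nu)=2\sum_id_i\langle|Y_i|^2\rangle=N(\nu)|\chi|^2+2X,\qquad X=\sum_id_i\,{\rm Var}\,Y_i . \tag{10}
$$

This is the fluctuation-response identity of Ref. [6] for our model. Dropping $X$ gives an instance of the inequality of Ref. [5].

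We also need a Poincaré inequality. The field $U=\nabla e^{tL}\phi$ solves Eq. (7) with $s$ replaced by $\partial_t$ and no source. The computation leading to Eq. (9) then gives $\frac{d}{dt}\langle|U|^2\rangle\le-2\sum_i\gamma_i\langle|U_i|^2\rangle$. Using Eq. (5) and $d_i\le q_*\gamma_i$,

$$
{\rm Var}\,\phi=2\int_0^\infty\sum_id_i\langle|U_i|^2\rangle\,dt\le q_*\langle|\nabla\phi|^2\rangle . \tag{11}
$$

Hence $V_i\le q_*$. By Eq. (4), $|\nabla E_x\omega(t)|\le e^{-t/\tau_*}$, so that also $|C(t)|\le q_*e^{-t/\tau_*}$.

### 2.2 Two-sided bounds at all times

Let $s=i\nu$, $Z=Y_0/\chi$ and $w=\langle hZ\rangle$. Then $\langle Z\rangle=1$ and $1/\chi=i\nu+\hat K+w$, so $w$ is the effective friction at frequency $\nu$. Since $\sum_k\gamma_k|\langle Y_k\rangle|^2=|\chi|^2{\rm Re}\,\hat K$, Eq. (9) becomes

$$
{\rm Re}\,w=\langle h|Z|^2\rangle+|\chi|^{-2}\Big(\sum_k\gamma_k{\rm Var}\,Y_k+\mathcal D\Big). \tag{12}
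$$

Introduce the arithmetic and harmonic means $h_+=\langle h\rangle=\gamma_0+g$ and $h_-=1/\langle1/h\rangle$, and let $e=h_-/h$. Expanding the products,

$$
\langle h|Z-e|^2\rangle=\langle h|Z|^2\rangle-h_-,\qquad \langle h(1-e)^2\rangle=h_+-h_-,\qquad \langle h(Z-e)(1-e)\rangle=w-h_- .
$$

The Cauchy-Schwarz inequality and Eq. (12) give $|w-h_-|^2\le(h_+-h_-)({\rm Re}\,w-h_-)$, that is

$$
\Big|\,w(\nu)-\frac{h_++h_-}{2}\Big|\le\sigma,\qquad \sigma=\frac{h_+-h_-}{2}. \tag{13}
$$

Whatever the memory, the temperatures and the driving, $w$ lies in the disc with diameter $[h_-,h_+]$. This is a dynamical analogue of the Wiener bounds for composite media and of their complex versions [14].

To bound $X$ from above, let $z=w-\gamma_0=\langle f'Z\rangle$. By Cauchy-Schwarz, $\langle h|Z|^2\rangle\ge\gamma_0+\gamma_0{\rm Var}\,Z+|z|^2/g$. Equation (12) then gives

$$
\sum_i\gamma_i{\rm Var}\,Y_i+\mathcal D\le|\chi|^2\big({\rm Re}\,z-|z|^2/g\big).
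$$

The first term on the left is at least $X/q_*$. So is the second: $\partial_iY_j=\partial_jY_i$ implies $\mathcal D=\sum_id_i\langle|\nabla Y_i|^2\rangle$, and Eq. (11) applies. A similar gain of a factor two is known for Gaussian variance bounds [15]. Thus

$$
2X\le q_*|\chi|^2\big({\rm Re}\,z-|z|^2/g\big)\le q_*|\chi|^2\min(g/4,\,2\sigma). \tag{14}
$$

The last step uses $g-2\sigma\le{\rm Re}\,z\le g$ and ${\rm Re}\,z\ge0$, which follow from Eq. (13).

With $\Lambda(\nu)=|i\nu+\hat K(i\nu)+(h_++h_-)/2|$, Eqs. (10), (13) and (14) give our first main result:

$$
\boxed{\;\frac{N(\nu)}{[\Lambda(\nu)+\sigma]^2}\le S(\nu)\le\frac{N(\nu)+q_*\min(g/4,\,2\sigma)}{[\Lambda(\nu)-\sigma]^2}\;} \tag{15}
$$

It bounds the MSD from both sides at every time, through

$$
\langle\Delta\theta(t)^2\rangle=\int\frac{d\nu}{2\pi}\,\frac{4\sin^2(\nu t/2)}{\nu^2}\,S(\nu), \tag{16}
$$

where $\Delta\theta$ is the displacement minus its mean. The only inputs, besides the parameters, are two averages over the velocity histogram. For linear friction $\sigma=0$ and the two sides coincide, in or out of equilibrium. At $\nu=0$ we find in particular

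$$
\frac{N(0)}{(\Gamma+g)^2}\le2D\le\frac{N(0)+q_*g/4}{\Gamma^2}. \tag{17}
$$

### 2.3 Bounds in terms of the model parameters

We now bound $g$ without knowing $P$. The first step is to control the heat $Q_k=\gamma_k(V_k-q_k)$ released per unit time into bath $k$.

Equations (9) and (10) imply $0\le S\le2q_*{\rm Re}\,\chi$. Therefore $r(|t|)$ and $q_*r(|t|)-C(t)$ have non-negative Fourier transforms. The Laplace transform of such a function at $s>0$ lies between zero and $1/s$ times its value at $t=0$. Since $r(0)=1$,

$$
0\le\chi(s)\le\frac1s,\qquad 0\le q_*\chi(s)-\hat C(s)\le\frac{q_*-V_0}{s}, \tag{18}
$$

where $\hat C(s)=\langle\omega\psi\rangle$ is the Laplace transform of $C$.

Stationarity of $V_k$ gives $Q_k=-\sqrt{a_k}\,{\rm Cov}(x_k,\omega)$. The identity $\langle L(x_k\psi)\rangle=0$ at $s=\gamma_k$, together with Eq. (8), gives the Harada-Sasa-type relation [16] $Q_k=a_k[\hat C(\gamma_k)-q_k\chi(\gamma_k)]$. By Eq. (18),

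$$
-a_k\tau_k(q_*-V_0)\le Q_k\le a_k\tau_k(q_*-q_k). \tag{19}
$$

Combining this with $V_k\le q_*$, we have $V_k\le\bar V_k=q_k+\min(1,a_k\tau_k^2)(q_*-q_k)$. Define

$$
c=\sum_k\gamma_k\big(1-q_k/\bar V_k\big). \tag{20}
$$

This constant is at most $\sum_k\gamma_k$. It vanishes at equal temperatures, and also as $a_k\to0$.

The result quoted from Ref. [13] is the entropy balance $\sum_id_iJ_i=h_++\sum_k\gamma_k$. In it, $g$ is the entropy pumping rate of the non-linear force [17]. Using the Cramér-Rao inequality $J_k\ge1/V_k$,

$$
d_0J_0\le\gamma_0+c+g . \tag{21}
$$

Suppose now that $f$ is odd and concave for $\omega>0$, as in the Coulomb, Prandtl-Tomlinson and sublinear power-law models. Let $\ell=J_0^{-1/2}$. The velocity density $p$ satisfies $\max p\le\frac12\int|p'|\le1/(2\ell)$. Since $f'$ is even and does not increase with $|\omega|$,

$$
g\le\frac1{2\ell}\int_{-\ell}^{\ell}f'\,d\omega=\frac{f(\ell)}{\ell}.
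$$

Equation (21) then requires $(\gamma_0+c)\ell^2+\ell f(\ell)\ge d_0$. The left side increases with $\ell$, while $f(\ell)/\ell$ does not. Hence $\ell\ge\ell_*$ and $g\le g_*$, where

$$
(\gamma_0+c)\,\ell_*^2+\ell_*f(\ell_*)=d_0,\qquad g_*=\frac{f(\ell_*)}{\ell_*}\le\max f' . \tag{22}
$$

We obtain our second main result:

$$
\boxed{\;\frac{N(0)}{(\Gamma+g_*)^2}\le2D\le\frac{N(0)+q_*g_*/4}{\Gamma^2}\;} \tag{23}
$$

The disc (13) is contained in the disc with diameter $[\gamma_0,\gamma_0+g_*]$. Equation (15) therefore also holds with $h_-$, $h_+$ and $g$ replaced by $\gamma_0$, $\gamma_0+g_*$ and $g_*$. We call this its explicit form. For a general monotone $f$, the same statements hold with any upper bound on $g$.

The ratio between the two sides of Eq. (23) is $[1+q_*g_*/4N(0)]\,(1+g_*/\Gamma)^2$. It tends to one in two limits, with the other parameters fixed:

- For $a_k\to\infty$, because $c$ and $g_*$ stay bounded while $\Gamma$ and $N(0)$ diverge.
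- For $q\to\infty$ and sublinear friction, because $g_*\to0$ while $q_*/N(0)\le\tau/2$.

### 2.4 A variational TUR

The lower bound in Eq. (17) can be improved using the local mean velocity of $\omega$,

$$v=A_0-d_0\,\partial_0\ln P .$$

The quantity $\langle v^2\rangle/d_0$ is the share of $\omega$ in the entropy production of Eq. (2), when all variables are counted as even under time reversal. For any $\phi(\omega)$ one has $\langle v\phi'\rangle=\langle L\phi\rangle=0$.

We first bound $\langle v^2\rangle$. Integration by parts gives $\langle v^2\rangle=\langle A_0^2\rangle-2d_0h_++d_0^2J_0$. Applying $\langle L\phi\rangle=0$ to a primitive of $H$ gives $\langle HA_0\rangle=-d_0h_+$, so that $\langle A_0^2\rangle=\langle RA_0\rangle+d_0h_+$. Applying it to $R\,(\omega-\langle\omega\rangle)$ and using Eq. (19) gives

$$
\langle RA_0\rangle=K(0)V_0-\sum_k\gamma_kQ_k\le q_*K(0).
$$

With Eq. (21), we conclude that

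$$
\langle v^2\rangle\le\mathcal E=q_*K(0)+d_0c . \tag{24}
$$

The constant $\mathcal E$ does not depend on $f$ or $F_{\rm ext}$, and vanishes without memory.

Now set $s=0$, so that $Y$ is real. Let $y(\omega)$ be a smooth trial function with bounded derivatives of order $\ge1$. From $\langle L(yY_0)\rangle=0$ and one integration by parts,

$$
\langle y(-LY_0)\rangle=\langle Y_0Ly\rangle+2d_0\langle y'\partial_0Y_0\rangle=\langle vy'Y_0\rangle+d_0\langle y'\partial_0Y_0\rangle .
$$

Multiplying the first of Eqs. (7) by $y$ and averaging thus gives

$$
\langle y\rangle=\langle(hy+vy')Y_0\rangle+d_0\langle y'\partial_0Y_0\rangle+\sum_k\sqrt{a_k}\,\langle yY_k\rangle . \tag{25}
$$

We use this identity in two ways.

First, Eq. (9) gives $\chi(0)\ge\langle hY_0^2\rangle+d_0\langle(\partial_0Y_0)^2\rangle+\sum_k\gamma_k\langle Y_k^2\rangle$. We apply Cauchy-Schwarz to Eq. (25) with these weights. The cross term $\langle vyy'\rangle$ vanishes, and we find

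$$
\chi(0)\ge\frac{\langle y\rangle^2}{\mathcal Q[y]},\qquad \mathcal Q[y]=\Big\langle(\Gamma+f')\,y^2+\Big(d_0+\frac{v^2}{h}\Big)y'^2\Big\rangle . \tag{26}
$$

By approximation, this holds for every Lipschitz $y$.

Second, take a smooth trial function $u(\omega)$ with $\langle(\Gamma+f')u\rangle=0$, and let $Tu=hu-Lu+2vu'$. A further integration by parts turns Eq. (25) into

$$\langle u\rangle=\langle Y_0\,Tu\rangle+\sum_k\sqrt{a_k}\,\langle uY_k\rangle .$$

Since $\langle Tu\rangle=\langle hu\rangle$, the mean values of the $Y_i$ contribute $\chi(0)\langle(\Gamma+f')u\rangle=0$ to the right side. Only covariances remain, and Cauchy-Schwarz gives

$$
X\ge\frac{\langle u\rangle^2}{\mathcal R[u]},\qquad \mathcal R[u]=\frac{{\rm Var}(Tu)}{d_0}+{\rm Var}(u)\sum_k\frac{a_k}{d_k}. \tag{27}
$$

Inserting Eqs. (26) and (27) into Eq. (10), we obtain our third main result:

$$
\boxed{\;2D\ge N(0)\,\frac{\langle y\rangle^4}{\mathcal Q[y]^2}+\frac{2\langle u\rangle^2}{\mathcal R[u]}\;} \tag{28}
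$$

The last term is non-negative and may be omitted. The choice $y=1$ then returns the lower bound in Eq. (17). The choice $y=1-\lambda\phi$, with $\langle\phi\rangle=0$ and the best $\lambda$, gives

$$
2D\ge N(0)\left[\Gamma+g-\frac{{\rm Cov}(f',\phi)^2}{\mathcal Q[\phi]}\right]^{-2}. \tag{29}
$$

Take $\phi=f'-g$. Since $P>0$, the correction is strictly positive unless $f'$ is constant. Thus Eq. (29) is strictly better than Eq. (17) for every smooth non-linear friction law.

The memory variables need not be observed. By Eq. (24) and $h\ge\gamma_0$, one may replace $\mathcal Q[\phi]$ with its upper bound

$$
\bar{\mathcal Q}[\phi]=\langle(\Gamma+f')\phi^2\rangle+d_0\langle\phi'^2\rangle+\tau\mathcal E\sup\phi'^2 , \tag{30}
$$

which needs only the velocity histogram. The improvement remains strict.

### 2.5 Non-smooth friction

Let $f$ be odd, non-decreasing and concave for $\omega>0$, possibly with a jump or an infinite slope at the origin. Convolve it with a smooth, even, unimodal kernel of width $\epsilon$. The result $f_\epsilon$ has the same properties and satisfies the assumptions of Section 2.1. The convex primitives $\Phi_\epsilon$, obtained by convolving a primitive of $f$, converge uniformly.

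Convexity gives $[f_\epsilon(\omega)-f_{\epsilon'}(\omega')](\omega-\omega')\ge-2\sup|\Phi_\epsilon-\Phi_{\epsilon'}|$. Repeating the computation of Eq. (4) for two stationary solutions with the same noise,

$$
\sum_i\gamma_i\langle(x_i-x_i')^2\rangle\le2\sup|\Phi_\epsilon-\Phi_{\epsilon'}| . \tag{31}
$$

The solutions therefore converge in mean square, uniformly in $n$. The limit solves Eq. (2), because the velocity densities are uniformly bounded and so $\omega=0$ has zero probability.

The bound $|C(t)|\le q_*e^{-t/\tau_*}$ is uniform in $\epsilon$, so $S$ and $D$ converge. Since $J_0\le\ell_*^{-2}$ stays bounded, $\sqrt{p_\epsilon}$ is bounded in $H^1$, and $p_\epsilon\to p$ locally uniformly. Averages such as $\langle f_\epsilon'y^2\rangle$ then converge to $\int y^2p\,df$.

Consequently Eq. (23), the explicit form of Eq. (15), and Eq. (29) with $\bar{\mathcal Q}$ all hold for these laws.

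### 2.6 Comparison with previous TURs

The relation of Ref. [10] reads $\langle\Delta\theta(t)^2\rangle\ge t^2/(\tilde{\mathcal B}t+\tilde{\mathcal I}/2)$, where $\tilde{\mathcal I}$ is a Fisher information of the unknown stationary density. The coefficient $\tilde{\mathcal B}$ depends on free shifts. After a linear change of these, it equals $\beta_0^2/2d_0+\sum_k\beta_k^2/(2q_ka_k\tau_k)$, with the constraint $\sum_i\beta_i=\Gamma+g$. Its minimum is $(\Gamma+g)^2/N(0)$. The best bounds stated there are therefore

$$
2D\ge\frac{N(0)}{(\Gamma+g)^2}\ge\frac{N(0)}{(\Gamma+\max f')^2}, \tag{32}
$$

the second being the explicit one. Our results differ in the following ways.

1. Between Eqs. (11) and (12) of Ref. [10], the average of a square is replaced by the square of an average. The Cramér-Rao argument itself gives $\tilde{\mathcal B}+{\rm Var}(f')/2d_0$, which diverges for dry friction. Equation (17) shows that Eq. (32) is nevertheless true, and Eq. (29) improves it strictly.
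2. The improvement extends to finite times. The bound on $C$ gives $\langle\Delta\theta(t)^2\rangle\ge2Dt-2q_*\tau_*^2$. If Eq. (28) exceeds the first bound in Eq. (32) by $2\delta$, we improve on the finite-time formula of Ref. [10] for all $t>q_*\tau_*^2/\delta$.
3. Equation (23) is never weaker than the explicit bound in Eq. (32), and is stronger as soon as $\ell_*$ leaves the linear range of $f$. For sublinear friction and $q\to\infty$ it is exact, while the earlier explicit bound is too small by a factor $(1+\max f'/\Gamma)^2$.
4. With memory, Ref. [10] has no explicit finite-time bound and no upper bound. Equations (15)-(16) provide both.

Compared with Refs. [5-8], Eqs. (15), (23) and (29)-(30) require no measured response and no information on the hidden variables.

## 3 Applications

### 3.1 Coulomb friction with and without memory

For dry friction, $f=\Delta\,{\rm sign}(\omega)$, the explicit bound in Eq. (32) is zero. Equation (22) gives instead

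$$
g_*=\frac{\Delta^2}{2d_0}+\sqrt{\frac{\Delta^4}{4d_0^2}+\frac{(\gamma_0+c)\Delta^2}{d_0}}\,. \tag{33}
$$

At equal temperatures $c=0$ and $N(0)=2q\Gamma$. Using also $S(0)\le2q\chi(0)\le2q/\Gamma$, we get

$$
\frac{q\,\Gamma}{(\Gamma+g_*)^2}\le D\le\frac q\Gamma , \tag{34}
$$

where $g_*$ depends neither on the memory nor on $F_{\rm ext}$.

If the velocity histogram is available, then $g=2\Delta\,p(0)$. For any temperatures, Eqs. (29)-(30) with $\phi=|\omega|-\langle|\omega|\rangle$ give

$$
2D\ge\frac{N(0)}{(\Gamma+g_{\rm eff})^2},\qquad \frac1{g_{\rm eff}}=\frac1{2\Delta\,p(0)}+\frac{\langle|\omega|\rangle^2}{d_0+\tau\mathcal E+\Gamma\,{\rm Var}|\omega|}. \tag{35}
$$

The second term keeps the bound away from zero even when the particle tends to stick and $p(0)$ is very large.

The regularised law of Ref. [10] has $f=\omega/\tau_\mu$ for $|\omega|\le\mu$ and is constant outside. For it, $g_*$ is the smaller of $1/\tau_\mu$ and the value (33) with $\Delta=\mu/\tau_\mu$.

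When $\ell_*$ is close to $\mu$, Eq. (21) can be used more efficiently. For any Lipschitz $\phi(\omega)$, expanding $\langle(\phi+\partial_0\ln P)^2\rangle\ge0$ gives $J_0\ge\langle2\phi'-\phi^2\rangle$. In the spirit of Huber's least informative distributions [18], take $\phi=(\pi/2\mu)\tan(\pi\omega/4\mu)$ for $|\omega|\le\mu$, continued by constants. Then $2\phi'-\phi^2$ equals $\pi^2/4\mu^2$ inside the interval and $-\pi^2/4\mu^2$ outside.

The interval has probability $g\tau_\mu$. With $\kappa=\pi^2d_0/4\mu^2$, Eq. (21) gives $\kappa(2g\tau_\mu-1)\le\gamma_0+c+g$, so that

$$
g\le\frac{\kappa+\gamma_0+c}{2\kappa\tau_\mu-1}\qquad\text{if }2\kappa\tau_\mu>1. \tag{36}
$$

Consider the case where Ref. [10] reports a large underestimate: $n=1$, $q=10$, $q_1=\tau=\mu=1$ and $\tau_1=\tau_\mu=0.1$. Here $c\le9$, and Eq. (36) gives $g<8.82$ for every $a_1$, against $\max f'=10$. For $a_1\to0$ it gives $g<6.53$, which more than doubles the explicit lower bound on $D$.

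### 3.2 Prandtl-Tomlinson friction

This law has $f=\omega/\tau_\mu$ for $|\omega|\le\mu$ and $f=\Delta[1+\ln(\omega/\mu)]$ for $\omega>\mu$, extended as an odd function, with $\Delta=\mu/\tau_\mu$. If $d_0>(\gamma_0+c+1/\tau_\mu)\mu^2$, Eq. (22) reads

$$
(\gamma_0+c)\ell_*^2+\Delta\ell_*\Big(1+\ln\frac{\ell_*}{\mu}\Big)=d_0,\qquad g_*=\frac{\Delta}{\ell_*}\Big(1+\ln\frac{\ell_*}{\mu}\Big)<\frac1{\tau_\mu}. \tag{37}
$$

As $\mu\to0$ at fixed $\Delta$, one finds $g_*\sim(\Delta^2/d_0)\ln^2(1/\mu)$. Our lower bound on $D$ therefore decreases only as $\ln^{-4}(1/\mu)$, whereas the explicit bound in Eq. (32) decreases as $\mu^2$.

### 3.3 Power-law memory

Let all temperatures equal $q$, so that $g_*$ is independent of $n$. Take infinitely many modes, with $\sum_ka_k<\infty$ and $K(t)\sim K_\alpha t^{-\alpha}$ for some $0<\alpha<1$. An example is $\tau_k=k$, $a_k\propto k^{-1-\alpha}$. Let $f$ be any of the laws of Section 2.5.

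We first check that the bounds survive the limit $n\to\infty$. For smooth $f$ with $M=\max f'$, the stationary velocity is the fixed point of

$$
\omega\mapsto G_n\big[\eta_n+F_{\rm ext}+M\omega/2-f(\omega)\big],
$$

where $G_n$ is the linear filter $[i\nu+\gamma_0+M/2+\hat K_n(i\nu)]^{-1}$ and the subscript denotes truncation to $n$ modes. For all $n\le\infty$, this map is a mean-square contraction on stationary functionals of the noise, with constant $M/(M+2\gamma_0)$.

The filters converge pointwise and are bounded by a fixed multiple of $(1+|\nu|)^{-1}$. The coloured part of $\eta_n$ converges in mean square. Hence the fixed points converge, and Eq. (31) extends this to non-smooth $f$. Mean-square convergence implies $L^1$ convergence of the spectra, so the explicit form of Eq. (15) holds for $n=\infty$ at almost every $\nu$.

As $\nu\to0$, both $|\hat K(i\nu)|$ and $N(\nu)$ diverge while $g_*$ stays fixed. Both sides of Eq. (15) are then asymptotic to $N/|\hat K|^2$, as is the spectrum of the model with $f=0$. Frequencies $|\nu|>\nu_0$ contribute at most $4q/\nu_0^2$ to Eq. (16). The MSD is therefore asymptotic to the known MSD of the linear model [19]:

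$$
\langle\Delta\theta(t)^2\rangle\sim\frac{2q\sin(\pi\alpha)}{\pi\alpha K_\alpha}\,t^\alpha\qquad(t\to\infty). \tag{38}
$$

Dry friction of any strength thus leaves both the exponent and the amplitude of subdiffusion unchanged.

### 3.4 The gradient case

Without memory, $P\propto\exp(-\int H\,d\omega/d_0)$ and $v=0$. At $\nu=0$ one has $w=d_0/V_0$, and the two ends of the disc (13) reduce to the Cramér-Rao and Brascamp-Lieb [20] inequalities for the variance.

In this case the optimised Eq. (28) is an equality for every smooth $f$. Indeed, for $y=Y_0$, Eq. (9) gives $\mathcal Q[y]=\langle y\rangle=\chi(0)$, which saturates Eq. (26). For $u=(h-L)^{-1}(Y_0-\langle Y_0\rangle)$, one has $\langle hu\rangle=0$ and $\langle u\rangle={\rm Var}(Tu)={\rm Var}\,Y_0$, which saturates Eq. (27).

Reference [10] observed that the standard TUR can be tighter than its bound at small $F_{\rm ext}$. For odd $f$, the entropy production used there equals $F_{\rm ext}^2/d_0$, so the standard TUR reads $D\ge d_0(\langle\omega\rangle/F_{\rm ext})^2$. As $F_{\rm ext}\to0$ this tends to $d_0\chi(0)^2$, which the first term of Eq. (28) already attains.

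As a last test, consider pure dry friction [21,22], with $F_{\rm ext}=0$ and $\gamma_0\to0$ at fixed $d_0$. Then $p\propto e^{-\Delta|\omega|/d_0}$ and $Y_0=|\omega|/\Delta+d_0/\Delta^2$, so that $D=d_0\langle Y_0^2\rangle=5d_0^3/\Delta^4$. The lower bounds compare as follows.

| Lower bound on $D$ | Input | Value in units of $d_0^3/\Delta^4$ |
|---|---|---|
| Explicit bound of Ref. [10] | parameters | 0 |
| Eq. (23) | parameters | 1 |
| Bound of Ref. [10] with $\langle f'\rangle$ | histogram | 1 |
| Eq. (35) | histogram | 4 |
| Exact value | | 5 |

## 4 Conclusions

For a particle with monotone friction and memory, the local response obeys an energy identity in which the friction slope appears linearly. From it we have derived two-sided bounds on the MSD at all times, and a variational TUR that strictly improves the known bound on the diffusion coefficient. An entropy balance makes the two-sided bounds explicit in the parameters, including for discontinuous friction. The bounds are exact for linear friction, and the variational one is exact without memory. With strong or power-law memory they determine the leading behaviour of the diffusion.

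The derivation requires a white-noise component and a friction that does not decrease with the velocity. A weakly decreasing law, with $\inf(\gamma_0+f')>0$, is covered by moving a linear term from $\gamma_0\omega$ into $f$ at fixed $d_0$. Stronger velocity weakening is not covered. At short times we do not claim an ordering between Eqs. (15)-(16) and the finite-time formula of Ref. [10], whose validity in that range we have not settled.
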